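\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Zgtf}{\mathrm{Zg}_\Lambda^{tf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\widehat{R_P}}
\newcommand{\LamP}{\widehat{\Lambda_P}}
\renewcommand{\phi}{\varphi}


\begin{document}

\title[Orders of finite lattice representation type]{The torsionfree Ziegler spectrum of an order of finite lattice representation type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregory, L'Innocente and Toffalori described the torsionfree part of the Ziegler spectrum of an order of finite lattice representation type over a Dedekind domain. We give a short proof of their theorem. For each maximal ideal, one finite chain of pp-definable subgroups both identifies the corresponding points and isolates them.
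\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Puninski, who studied the Cohen-Macaulay part of the Ziegler spectrum in \cite{Pu}, asked for a similar analysis of torsionfree modules over orders. Group rings had been considered by Marcja, Prest and Toffalori \cite{MPT}. General orders were treated by Gregory, L'Innocente and Toffalori \cite{GLT}, who confirmed Puninski's conjecture on the case of finite lattice representation type. In this note we give a simpler proof of that result.

Let us fix the setting. Throughout, $R$ is a Dedekind domain other than a field, $Q$ is its field of fractions and $A$ is a non zero finite dimensional {\sl semisimple} $Q$-algebra, for instance a separable one. We let $\Lambda$ be an {\sl $R$-order} in $A$, that is, an $R$-subalgebra which is finitely generated as an $R$-module and spans $A$ over $Q$. Modules are right $\Lambda$-modules unless we say otherwise, and {\sl torsionfree} means torsionfree over $R$. A {\sl $\Lambda$-lattice} is a finitely generated torsionfree module. The order has {\sl finite lattice representation type} if its indecomposable lattices fall into finitely many isomorphism classes. We use the following notation.
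\begin{itemize}
\item $P$ always denotes a maximal ideal of $R$, and $\RP$ is the completion of $R$ at $P$.
\item $\LamP=\Lambda\otimes_R\RP$, an order over $\RP$. Its modules are viewed as $\Lambda$-modules by restriction of scalars.
\item $QM=M\otimes_RQ$ for any module $M$.
\end{itemize}

Our pp-formulas have one free variable $x$ and scalars in $\Lambda$. A pp-formula $\phi$ defines an $R$-submodule $\phi(M)$ of every module $M$. These subgroups are preserved by homomorphisms and commute with direct sums. The pp-formulas $\phi\wedge\psi$ and $\phi+\psi$ define intersection and sum. As $P$ is finitely generated, $MP$ is defined by a pp-formula, written $P\mid x$. We say that $M$ {\sl opens} the pair $\phi/\psi$ if $\phi(M)\not\subseteq\psi(M)$.

The {\sl points} of the space $\Zgtf$ are the isomorphism classes of indecomposable pure injective torsionfree modules. The set of points opening $\phi/\psi$ is denoted $(\phi/\psi)$, and these sets form a basis of the topology. A point has Cantor-Bendixson rank $0$ if it is isolated, and rank $1$ if it is an isolated point of the subspace of non isolated points.

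The result in question is \cite[Theorem 5.6]{GLT}. If $A$ is separable and $\Lambda$ has finite lattice representation type, then $\Zgtf$ has Cantor-Bendixson rank $1$, its isolated points are the indecomposable $\LamP$-lattices for the various $P$, and its points of rank $1$ are the simple $A$-modules. We prove this as Theorem \ref{main}, assuming only that $A$ is semisimple, and we also determine all closed sets.

The proof in \cite{GLT} is a reduction to the complete case. It uses a structure theorem for torsionfree points, a comparison of the Ziegler topologies over $\Lambda$ and $\LamP$, and the passage of finite lattice type from $\Lambda$ to $\LamP$. In the complete case it computes the closure of each lattice, and isolates lattices by means of almost split sequences. Later work \cite{Gr1,Gr2} develops the subject through interpretation functors, with a view to orders of infinite type.

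None of these tools is needed here, because we stay over $\Lambda$. Let $L$ be the direct sum of the indecomposable $\Lambda$-lattices. Since $L/LP$ has finite length, there is a finite unrefinable chain of pp-definable subgroups from $LP$ to $L$. A point $N$ with $N\neq NP$ opens some step of this chain. That step isolates $N$, and it also makes $N$ a direct summand of the completion of $L$.

The ingredients have precedents. Lemma \ref{pair} is a form of Ziegler's lemma on minimal pairs (see \cite[7.10]{Zi} and \cite[$\S$ 5.3]{Pr}), and minimal pairs are the usual way to treat Artin algebras of finite type \cite[$\S$ 5.3.4]{Pr}. The open sets $(x=x\,/\,P\mid x)$ and the use of $L$ as a test module appear in \cite[$\S$ 3 and Proposition 5.1]{GLT}, and Lemma \ref{nbhd} is a variant of \cite[Lemma 2.7]{GLT}. Our contribution is to observe that the chain between $LP$ and $L$ makes the reduction to the complete case unnecessary. We prove all these ingredients below. From the model theory of modules, the proof of Theorem \ref{main} takes only the following textbook facts.

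\begin{fact}\label{fact}
Let $Y$ be a pure injective module.
\begin{itemize}
\item[(a)] A family of cosets of pp-definable subgroups of $Y$ with the finite intersection property has non empty intersection \cite[4.3.11]{Pr}.
\item[(b)] Let $a$ be an element of a module $M$. If $c\in Y$ satisfies every pp-formula satisfied by $a$, then some homomorphism $M\to Y$ sends $a$ to $c$ \cite[4.3.9]{Pr}.
\item[(c)] If $Y$ is indecomposable, then $\End(Y)$ is local \cite[4.3.43]{Pr}.
\end{itemize}
\end{fact}

Here is the plan. In $\S$ \ref{S-latt} we check that the expected modules are points and find the neighbourhoods of the simple $A$-modules. In $\S$ \ref{S-finite} we prove the theorem and give an example. The brief $\S$ \ref{S-general}, which is not needed for the theorem, recovers the description of the points for arbitrary $\Lambda$ given in \cite[Theorem 3.1]{GLT}.

\section{Lattices and simple modules as points}\label{S-latt}

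No finiteness assumption on $\Lambda$ is made in this section.

Every pp-formula $\phi$ defines the image, under a coordinate projection, of the kernel of an $R$-linear map $M^k\to M^l$ given by a matrix over $\Lambda$. Flat base change preserves kernels and images, so
\begin{equation}\label{flat}
\phi(M\otimes_RF)=\phi(M)\otimes_RF\qquad\text{for } F=Q \text{ and } F=\RP .
\end{equation}

\begin{lemma}\label{linear}
Let $X,Y$ be $\LamP$-modules with $\bigcap_nYP^n=0$. Then every $\Lambda$-homomorphism $f:X\to Y$ is $\LamP$-linear.
\end{lemma}

\begin{proof}
Let $m\in X$ and $t\in\RP$. For any $n$ we can write $t=r+u$ with $r\in R$ and $u\in P^n\RP$. Then $f(mt)-f(m)t=f(mu)-f(m)u\in YP^n$. Hence $f(mt)=f(m)t$.
\end{proof}

So direct summands, indecomposability and isomorphism of $\LamP$-lattices mean the same over $\Lambda$ as over $\LamP$. The corresponding statement holds for $A$-modules, since a $\Lambda$-homomorphism between them is $Q$-linear.

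The next proof is the standard Matlis duality argument; compare \cite[$\S$ 2]{Na}.

\begin{lemma}\label{points}
Every $\LamP$-lattice and every simple $A$-module is pure injective over $\Lambda$. Hence the indecomposable $\LamP$-lattices and the simple $A$-modules are points of $\Zgtf$.
\end{lemma}

\begin{proof}
Let $X$ be the module. In the first case put $K=\RP$ and let $E$ be the field of fractions of $K$ modulo $K$. In the second case put $K=E=Q$. Either way $E$ is an injective $K$-module, $\End_K(E)=K$, and $X$ is free of finite rank over $K$. So, with $X'=\Hom_K(X,E)$, evaluation is a $\Lambda$-isomorphism $X\to\Hom_K(X',E)$. Therefore
\[
\Hom_\Lambda(-,X)\cong\Hom_K(-\otimes_\Lambda X',E).
\]
Pure embeddings remain injective after tensoring with $X'$, so this functor takes them to surjections.
\end{proof}

\begin{lemma}\label{div}
If $N\in\Zgtf$ and $N=NP$ for all $P$, then $N$ is a simple $A$-module.
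\end{lemma}

\begin{proof}
Non zero ideals of $R$ are products of maximal ideals, so $N=Nr$ for every non zero $r\in R$. Being torsionfree, $N$ is then an $A$-module. It is indecomposable and $A$ is semisimple, so it is simple.
\end{proof}

\begin{lemma}\label{nbhd}
Let $S$ be a simple $A$-module. Then
\[
U_S=\{N\in\Zgtf \,:\, S \text{ is a direct summand of } QN\}
\]
is the smallest open set containing $S$. It contains no other simple $A$-module, and for every $P$ it contains an indecomposable $\LamP$-lattice.
\end{lemma}

\begin{proof}
Let $e$ be the primitive central idempotent of $A$ acting as the identity on $S$. Choose a non zero $r\in R$ with $c=re\in\Lambda$. A point $N$ lies in $U_S$ exactly when $(QN)e\neq0$, that is, when $Nc\neq0$. Thus $U_S=(x=x\,/\,xc=0)$ is open, and $S$ is the only simple $A$-module in it. As $\LamP c\neq0$, it contains an indecomposable summand of $\LamP$.

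Now let $S\in(\phi/\psi)$ and $N\in U_S$. Then $QN$ opens $\phi/\psi$, so $N$ does by \eqref{flat}. Hence $U_S\subseteq(\phi/\psi)$.
\end{proof}

\section{Orders of finite lattice representation type}\label{S-finite}

In this section $\Lambda$ has finite lattice representation type, and $L$ is the direct sum of one copy of each indecomposable $\Lambda$-lattice. By induction on rank, any lattice is a finite direct sum of indecomposable ones. So it is a direct summand of some $L^n$.

\begin{lemma}\label{test}
If $\phi(L)\subseteq\psi(L)$, then $\phi(M)\subseteq\psi(M)$ for every torsionfree module $M$.
\end{lemma}

\begin{proof}
Let $m\in\phi(M)$. Together with witnesses for the quantifiers of $\phi$, it generates a lattice $M_0\subseteq M$ with $m\in\phi(M_0)$. Since $M_0$ is a summand of some $L^n$, we get $m\in\psi(M_0)\subseteq\psi(M)$.
\end{proof}

Call a pair $\phi/\psi$ {\sl minimal} if $\psi(L)\subsetneq\phi(L)$ and no pp-definable subgroup of $L$ lies strictly between these two.

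\begin{lemma}\label{pair}
Let $\phi/\psi$ be minimal and $N\in(\phi/\psi)$. Then $N$ is a direct summand of every pure injective torsionfree module $Y$ that opens $\phi/\psi$.
\end{lemma}

\begin{proof}
We first prove a claim. {\sl Let $M,M'$ be torsionfree with $M'$ pure injective, and let $a\in\phi(M)\setminus\psi(M)$ and $b\in\phi(M')$. Then some homomorphism $M\to M'$ sends $a$ into $b+\psi(M')$.}

Let $\theta$ be a pp-formula satisfied by $a$, and put $\chi=(\theta\wedge\phi)+\psi$. Then $\psi(L)\subseteq\chi(L)\subseteq\phi(L)$. Since $a\in\chi(M)\setminus\psi(M)$, Lemma \ref{test} excludes $\chi(L)=\psi(L)$. So $\chi(L)=\phi(L)$, and the same lemma gives $b\in\chi(M')$. Thus $\theta(M')$ meets $b+\psi(M')$. The formulas satisfied by $a$ are closed under conjunction, so by Fact \ref{fact}(a) some element of $b+\psi(M')$ satisfies all of them. Fact \ref{fact}(b) now proves the claim.

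Choose $a\in\phi(N)\setminus\psi(N)$ and $b\in\phi(Y)\setminus\psi(Y)$. The claim gives $f:N\to Y$ with $f(a)\in b+\psi(Y)$, so that $f(a)\in\phi(Y)\setminus\psi(Y)$. A second application gives $g:Y\to N$ with $gf(a)\in a+\psi(N)$. The endomorphism $1-gf$ sends $a\notin\psi(N)$ into $\psi(N)$, so it is not an automorphism. As $\End(N)$ is local, $gf$ is an automorphism.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
For each $P$, the points $N$ with $N\neq NP$ are exactly the indecomposable $\LamP$-lattices. They are isolated, and there are finitely many of them.
\end{prop}

\begin{proof}
An indecomposable $\LamP$-lattice $X$ is a point by Lemma \ref{points}, and $X\neq XP$ by Nakayama's lemma.

Since $L/LP$ is finite dimensional over $R/P$, there is an unrefinable chain of pp-definable subgroups
\[
LP=\phi_0(L)\subsetneq\phi_1(L)\subsetneq\cdots\subsetneq\phi_n(L)=L,
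\]
where $\phi_0$ is $P\mid x$ and $\phi_n$ is $x=x$. Let $N$ be a point with $N\neq NP$. Then $N$ opens $\phi_n/\phi_0$, so it opens one of the minimal pairs $\phi_i/\phi_{i-1}$.

By Lemma \ref{pair}, $N$ is a summand of every point of $(\phi_i/\phi_{i-1})$. Points are indecomposable, so $(\phi_i/\phi_{i-1})=\{N\}$. Hence $N$ is isolated, and there are at most $n$ such points.

Finally consider the $\LamP$-lattice $Y=L\otimes_R\RP$. The non zero $R$-module $V=\phi_i(L)/\phi_{i-1}(L)$ is annihilated by $P$, so \eqref{flat} gives
\[
\phi_i(Y)/\phi_{i-1}(Y)\cong V\otimes_R\RP\cong V\neq0 .
\]
By Lemmas \ref{points} and \ref{pair}, $N$ is a direct summand of $Y$. By Lemma \ref{linear} it is therefore an indecomposable $\LamP$-lattice.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a Dedekind domain, not a field, and let $\Lambda$ be an $R$-order of finite lattice representation type in a semisimple $Q$-algebra $A$. Then $\Zgtf$ has Cantor-Bendixson rank $1$. Moreover:
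\begin{itemize}
\item its isolated points are the indecomposable $\LamP$-lattices, finitely many for each maximal ideal $P$ of $R$;
\item its points of rank $1$ are the simple $A$-modules;
\item a subset $C$ is closed if and only if, for each $N\in C$, all simple summands of the $A$-module $QN$ lie in $C$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{div} and Proposition \ref{key}, every point is a simple $A$-module or an indecomposable $\LamP$-lattice for some $P$. All these modules are points by Lemma \ref{points}, and the lattices are isolated by Proposition \ref{key}. By Lemma \ref{nbhd}, a simple $A$-module $S$ is not isolated, and $U_S$ isolates it among the simple $A$-modules. So $S$ has rank $1$.

It follows that a set is open if and only if it contains $U_S$ whenever it contains $S$. Passing to complements gives the last assertion.
\end{proof}

The list of points has no repetitions. Indeed a non zero $\LamP$-lattice $X$ determines $P$, as the only maximal ideal with $X\neq XP$, and Lemma \ref{linear} handles isomorphisms for a fixed $P$.

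\begin{remark}
We used only that every lattice is a summand of a power of one lattice $L$. This is weaker than finite lattice representation type: it holds for $\Lambda=L=R$ even if the class group of $R$ is infinite. Also, the finite lattice type of $\LamP$, which \cite{GLT} takes from \cite[$\S$ 33]{CR}, is here a consequence of the proof. The number of indecomposable $\LamP$-lattices is at most $\dim_{R/P}L/LP=\dim_QQL$.
\end{remark}

The proof also produces isolating pairs, as the following example shows.

\begin{exam}
Let $\Lambda=\Z\,C(2)$, with $g$ the generator of $C(2)$. The indecomposable lattices are $\Lambda$ and the two modules $\Z_+$, $\Z_-$ of rank one on which $g$ acts as $1$ and $-1$ (see \cite[$\S$ 34B]{CR}). So $L/2L$ has $16$ elements. Let $\phi_0$ be $2\mid x$, let $\phi_4$ be $x=x$, and put
\begin{align*}
\phi_1&=\phi_0+(\exists y\ x=y(1+g)),\\
\phi_2&=\phi_1+(x(1-g)=0),\\
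\phi_3&=\phi_2+(x(1+g)=0).
\end{align*}
Each $\phi_{i-1}(L)$ has index $2$ in $\phi_i(L)$. The four steps occur in the summands $\Lambda$, $\Z_+$, $\Z_-$, $\Lambda$, in this order. Hence the pairs $\phi_i/\phi_{i-1}$ isolate the $2$-adic completions of these lattices.
\end{exam}

\section{Orders of arbitrary lattice representation type}\label{S-general}

We close with the description of the points when no finiteness is assumed \cite[Theorem 3.1]{GLT}. The argument follows the outline of \cite[Theorem 2.1]{MPT}, with Lemma \ref{linear} performing each change of rings. It uses one more standard fact \cite[Theorem 7.1]{JL}: a module $N$ over any ring is pure injective if and only if, for every set $I$, the summation map $N^{(I)}\to N$ extends to a homomorphism $N^I\to N$.

\begin{prop}
The points of $\Zgtf$ are the simple $A$-modules and, for each $P$, the indecomposable pure injective $\RP$-torsionfree $\LamP$-modules $N$ with $\bigcap_nNP^n=0$.
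\end{prop}

\begin{proof}
Let $N$ be a $\LamP$-module with $\bigcap_nNP^n=0$. By Lemma \ref{linear}, all $\Lambda$-homomorphisms $N\to N$ and $N^I\to N$ are $\LamP$-linear. So $N$ is indecomposable, or pure injective, over $\Lambda$ exactly when it is so over $\LamP$. The two notions of torsionfreeness also agree, as each element of $\RP$ is a unit times an element of $R$.

By Lemmas \ref{points} and \ref{div}, it remains to show that a point $N$ with $N\neq NP$ is a $\LamP$-module with $\bigcap_nNP^n=0$. If $s\in R\setminus P$, write $1=st+u$ with $t\in R$ and $u\in P$. Since $u$ is not invertible on $N$ and $\End(N)$ is local, $s$ is invertible on $N$. Hence $NP^n=N\pi^n$ for any $\pi\in P\setminus P^2$. As $N$ is torsionfree, $D=\bigcap_nN\pi^n$ is divisible, so it is an $A$-submodule of $QN$. An $A$-linear projection of $QN$ onto $D$ restricts to a projection of $N$ onto $D$. But $N$ is indecomposable and $D\neq N$, so $D=0$. Thus the natural map $N\to\varprojlim N/NP^n$ is injective, and it is surjective by Fact \ref{fact}(a). This makes $N$ a $\LamP$-module.
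\end{proof}

\end{document}
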